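\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

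\begin{document}

\title[A Lefschetz theorem for Quot schemes]{A Lefschetz theorem for Quot schemes of arbitrary bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subsheaves of given rank and degree of a vector bundle on a curve form a Quot scheme, which can be singular, reducible and of excess dimension. For every bundle on a complex curve of genus at least two, we show that this scheme has the homotopy groups of the stack of vector bundles in an explicit range depending only on the ranks, the degrees and the genus. It is connected whenever its expected dimension is positive, which extends the Fulton--Lazarsfeld theorem from line subsheaves to all ranks. We also compute its fundamental group and obtain a version for flags of subsheaves. Examples show that the range is optimal in several cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

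The connectedness theorem of Fulton and Lazarsfeld \cite{FL} says that a Brill--Noether locus of positive expected dimension is connected on every curve, however special. Its proof is a Lefschetz theorem in homology for degeneracy loci, developed further in \cite{Deb}. The argument applies equally to the line subsheaves of an arbitrary vector bundle; see \cite{Gh} and \cite[Section 7.2]{Laz}. It rests on the negativity of Picard bundles over the Jacobian, and so it is tied to rank one.

For subsheaves of higher rank, the existence problem was solved by Hirschowitz \cite{Hir}: the Quot scheme is non-empty when its expected dimension is non-negative. The known results on its topology, on the other hand, are asymptotic. Popa and Roth \cite{PR} proved that the Quot scheme is irreducible once the degree of the quotient exceeds a bound depending on the bundle. Its Picard group \cite{GS}, its birational models \cite{GI} and its nested versions \cite{RS} have also been studied in large degree, as have the spaces of maps to Grassmannians \cite{Seg,Kir}. To our knowledge, it has remained open whether the connectedness theorem, and the Lefschetz theorem behind it, hold in higher rank for an arbitrary bundle. Our aim is to prove both, the second at the level of homotopy groups.

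Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $V$ be a vector bundle of rank $n$ and degree $e$ on $C$. Denote by $\Quot(V;k,d)$ the scheme of subsheaves $S\subset V$ of rank $k$ and degree $d$. For $0<k<n$, put $l=n-k$. The \emph{expected dimension} of $\Quot(V;k,d)$ is
\[
\rho=\chi(S,V/S)=ke-nd-kl(g-1).
\]
Write $k_-=\min\{k,l\}$ and $k_+=\max\{k,l\}$, and define $\kappa=\min\{\kappa_1,\kappa_2\}$, where
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_1&=\begin{cases}\rho+1&\text{if }k\le l,\\ \lceil l(\rho+1)/k\rceil&\text{if }k>l,\end{cases}\\[4pt]
\kappa_2&=\begin{cases}\infty&\text{if }k_-=1,\\ \lceil(\rho+k_-)/k_+\rceil+(k_--1)(g-1)&\text{if }k_-\ge2.\end{cases}
\end{aligned}
\end{equation}
Forgetting the inclusion gives a map from $\Quot(V;k,d)$ to the stack $\Bun_{k,d}$ of vector bundles, whose homotopy type is known by the work of Atiyah and Bott \cite{AB}. Our first result compares the two.

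\begin{mthm}[Theorem \ref{thm:lefschetz}]
Assume $\rho\ge0$. For every vector bundle $V$, the map
\[
\Quot(V;k,d)\longrightarrow\Bun_{k,d}
\]
is bijective on $\pi_i$ for $i<\kappa-1$ and surjective on $\pi_{\kappa-1}$. In particular, it is $\rho$-connected if $k=1$, or if $k\le n/2$ and $\rho\le(k-1)(g-1)$.
\end{mthm}

There is no stability or genericity hypothesis on $V$, and the Quot scheme may have many components of different dimensions. In the two lowest degrees we obtain a statement that is symmetric in $k$ and $l$.

\begin{mthm}[Theorem \ref{thm:connected}]
Let $V$ be any vector bundle and let $0<k<n$.
\begin{itemize}
\item If $\rho\ge1$, then $\Quot(V;k,d)$ is non-empty and connected.
\item If $\rho\ge2$ and $(g,k_-)\ne(2,2)$, then the determinant induces an isomorphism $\pi_1(\Quot(V;k,d))\simeq\pi_1(\Pic^dC)=\Z^{2g}$.
\end{itemize}
\end{mthm}

Because these theorems hold for all bundles, they can be iterated. This yields a Lefschetz theorem for schemes of flags of subsheaves (Theorem \ref{thm:flags}).

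\begin{figure}[ht]
\begin{tikzcd}
&\cQ\arrow[dl,"\sigma",swap]\arrow[dr,"\pi"]&\\
\Bun_{k,d}\times\Coh_{l,e-d}&&\Bun_{n,e}
\end{tikzcd}
\caption{The stack of pairs $S\subset V$, with $\sigma(S\subset V)=(S,V/S)$ and $\pi(S\subset V)=V$.}
\label{fig:pairs}
\end{figure}

The proofs use the two projections in Figure \ref{fig:pairs}. The Quot schemes are the fibers of $\pi$. The map $\sigma$ is smooth, and it allows us to show that the critical locus of $\pi$ has codimension at least $\kappa$. Morse theory then shows that the homotopy type of the fibers does not change in degrees below $\kappa-1$, even though $\pi$ is not flat. It remains to compute one fiber. We choose a very unstable bundle, for which all the subsheaves in question lie in a subbundle of rank $n-1$, and argue by induction.

The examples at the end of the paper test the range of Main Theorem 1.
\begin{itemize}
\item Section \ref{ex:reducible} describes a reducible Quot scheme whose main component has the wrong second Betti number. The other components correct it.
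\item Section \ref{ex:general} shows that, for $k\ge2$, the range $\rho$ cannot be increased.
\item Section \ref{ex:trivial} shows that, for $k\ge2$ and $\rho\to\infty$, no range larger than $2\rho/n+O(1)$ holds for all bundles. Ours is $\rho/k_++O(1)$.
\end{itemize}
Thus the range is asymptotically sharp for $n=2k$. For the other ranks $k\ge2$ and large $\rho$, we determine the optimal range only up to a factor smaller than two. We also do not know whether the exception in Main Theorem 2 is necessary.

\bigskip

Section \ref{sec:basic} collects the topological facts that we need. In Section \ref{sec:moduli} we study the stack $\cQ$ and bound the critical locus of $\pi$. Section \ref{sec:special} proves a specialization theorem for projective morphisms of smooth varieties. The main theorems are deduced in Section \ref{sec:lefschetz}, and Section \ref{sec:examples} contains the examples.

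\section{Homotopy types and vector bundles}\label{sec:basic}

This section fixes our conventions and records two lemmas on highly connected maps. All schemes are over $\C$, and all topological statements refer to the classical topology.

\subsection{Basic facts about connected maps}

\begin{definition}
Let $m\ge0$. A continuous map is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$, for every base point.
\end{definition}

Such a map is bijective on $H^i(-,\Z)$ for $i<m$ and injective on $H^m(-,\Z)$. The first lemma follows at once from the definition.

\begin{lemma}\label{lem:compose}
Let $X\to Y$ be $m$-connected. A map $Y\to T$ is $m$-connected if and only if the composition $X\to T$ is.
\end{lemma}

We use two standard facts. First, if a closed subvariety of a smooth variety has codimension greater than $m$, the inclusion of its complement is $m$-connected, by transversality. Second, let $p\colon E\to Z$ be a proper morphism of varieties and $z\in Z$. Then every sufficiently small open or closed ball $U\subset Z$ around $z$ is contractible, and $E_z\hookrightarrow p^{-1}(U)$ is a homotopy equivalence; see \cite{Dur}.

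\begin{lemma}\label{lem:fiberwise}
Let $p\colon E\to Z$ be a proper morphism of varieties and $h\colon E\to T$ a continuous map. If $h|_{E_z}$ is $m$-connected for every $z\in Z$, then so is $(p,h)\colon E\to Z\times T$.
\end{lemma}

\begin{proof}
Call an open set $U\subset Z$ \emph{$j$-good} if $p^{-1}(U)\to U\times T$ is $j$-connected. Small balls are $m$-good, and they form a basis of the topology. We prove by induction on $j\le m$ that every open set is $j$-good. This is clear for $j=0$. If $U$ and $U'$ are $j$-good and $U\cap U'$ is $(j-1)$-good, then $U\cup U'$ is $j$-good, by the gluing theorem for connected maps \cite[Section 6.7]{tD}. By the induction hypothesis, every finite union of small balls is therefore $j$-good. The general case follows because spheres and discs are compact.
\end{proof}

\subsection{The stack of vector bundles}

Let $K$ be the canonical bundle of $C$, fix a point $p\in C$, and put $\gamma=g-1$. For coherent sheaves $A$ and $R$ on $C$, Riemann--Roch gives
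\begin{equation}\label{eq:RR}
\chi(A,R)=\rk A\deg R-\rk R\deg A-\gamma\rk A\rk R.
\end{equation}
The stack $\Coh_{k,d}$ of coherent sheaves of rank $k$ and degree $d$ is smooth of dimension $k^2\gamma$. For $k>0$, its open substack $\Bun_{k,d}$ is irreducible and is an increasing union of quotients of smooth varieties by general linear groups. The homotopy type of $\Bun_{k,d}$ is the homotopy colimit of the corresponding Borel constructions. In particular, the statement above on removing closed subsets holds for its open substacks too.

By \cite{AB}, this homotopy type is the degree $d$ component of the space of continuous maps $C\to BU(k)$. The determinant identifies its fundamental group with $\pi_1(\Pic^dC)$. Its integral cohomology is torsion-free, with Poincar\'e series
\begin{equation}\label{eq:AB}
P_k(t)=\frac{\prod_{i=1}^k(1+t^{2i-1})^{2g}}{(1-t^{2k})\prod_{i=1}^{k-1}(1-t^{2i})^2}.
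\end{equation}

\section{Moduli spaces of pairs}\label{sec:moduli}

We now let the bundle vary together with its subsheaf. After recalling the deformation theory of such pairs, we estimate the size of the locus where the Quot scheme is obstructed.

\subsection{The stack of pairs}

Consider the stack of exact sequences $0\to A\to M\to R\to0$ of coherent sheaves with fixed ranks and degrees. Since $\Ext^2$ vanishes on $C$, it is a vector bundle stack of relative dimension $-\chi(R,A)$ over the stack of pairs $(A,R)$; see \cite[Section 3]{GHS}. Hence it is smooth of dimension
\begin{equation}\label{eq:extdim}
-\chi(A,A)-\chi(R,R)-\chi(R,A)=-\chi(M,M)+\chi(A,R).
\end{equation}
It maps representably to the stack of sheaves $M$, which has dimension $-\chi(M,M)$. This proves the following lemma.

\begin{lemma}\label{lem:codim}
The sheaves $M$ admitting a subsheaf $A$ of given rank and degree form a locus of codimension at least $-\chi(A,M/A)$ in the stack of coherent sheaves. In particular, the sheaves of rank $l>0$ that are not locally free have codimension at least $l$.
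\end{lemma}

Let $\cQ$ be the stack of pairs $S\subset V$ with $S\in\Bun_{k,d}$ and $V\in\Bun_{n,e}$. It is open in a stack of exact sequences. So $\cQ$ and the map $\sigma$ of Figure \ref{fig:pairs} are smooth. The map $\pi$ is a relative Quot scheme. It is smooth at every point where $\Ext^1(S,V/S)=0$; see \cite[Section 2.2]{HL}.

\subsection{The obstructed locus}

Hirschowitz \cite{Hir} proved that $\Ext^1(S,F)=0$ for general bundles with $\chi(S,F)\ge0$. We need a quantitative form of this. As in Schofield's treatment of quiver representations \cite{Sch}, we classify homomorphisms by their images.

\begin{proposition}\label{prop:obstructed}
Assume $\rho\ge0$. The closed locus of pairs $(S,F)$ with $\Ext^1(S,F)\ne0$ has codimension at least $\kappa$ in $\Bun_{k,d}\times\Coh_{l,e-d}$.
\end{proposition}

\begin{proof}
By Serre duality, such a pair admits a nonzero map $\varphi\colon F\to S\otimes K$. Its kernel $A$, image $I$ and cokernel $R$ fit into sequences
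\begin{equation}\label{eq:two}
0\to A\to F\to I\to0,\qquad 0\to I\to S\otimes K\to R\to0.
\end{equation}
The rank $j$ of $I$ satisfies $1\le j\le k_-$. There are countably many choices for $j$ and $\deg I$, so it suffices to fix them and to bound the codimension $c$ of the resulting locus of pairs $(S,F)$. Put $\alpha=\chi(A,I)$ and $\beta=\chi(I,R)$. Lemma \ref{lem:codim} gives
\begin{equation}\label{eq:b12}
c\ge-\alpha,\qquad c\ge-\beta.
\end{equation}

The stack of triples $(S,F,\varphi)$ is open in the fiber product, over the stack of sheaves $I$, of the two stacks of sequences \eqref{eq:two}. Both are smooth over that stack, whose dimension is $j^2\gamma$. By \eqref{eq:extdim}, the triples form a stack of dimension $(k^2+l^2-j^2)\gamma+\alpha+\beta$. Forgetting $\varphi$ is representable, and its non-empty fibers have positive dimension because $\varphi$ can be rescaled. Therefore
\begin{equation}\label{eq:b3}
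c\ge1+j^2\gamma-\alpha-\beta.
\end{equation}

The numbers $\alpha$ and $\beta$ satisfy a linear relation. Indeed, \eqref{eq:RR} and Serre duality give
\begin{align*}
j\,\chi(A,R)&=(k-j)\alpha+(l-j)\beta+j(k-j)(l-j)\gamma,\\
-\rho=\chi(F,S\otimes K)&=\alpha+\beta+\chi(A,R)-j^2\gamma.
\end{align*}
Eliminating $\chi(A,R)$, we find
\begin{equation}\label{eq:relation}
k\alpha+l\beta=j\bigl(j^2-(k-j)(l-j)\bigr)\gamma-j\rho.
\end{equation}

If $k\le l$, add $k$ times \eqref{eq:b3} to $l-k$ times the second inequality in \eqref{eq:b12}. If $k>l$, add $l$ times \eqref{eq:b3} to $k-l$ times the first. In both cases we get
\[
k_+c\ge k_-+k_-j^2\gamma-(k\alpha+l\beta).
\]
By \eqref{eq:relation}, this is
\begin{equation}\label{eq:cj}
c\ge\frac{k_-+j\rho}{k_+}+j(k_--j)\gamma.
\end{equation}
Three cases remain.
\begin{itemize}
\item If $j<k_-$, then $j\rho\ge\rho$ and $j(k_--j)\ge k_--1$. So \eqref{eq:cj} gives $c\ge\kappa_2$.
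\item If $j=l<k$, then \eqref{eq:cj} reads $c\ge l(\rho+1)/k$. So $c\ge\kappa_1$.
\item If $j=k\le l$, then $R$ is a torsion sheaf and $\beta\ge0$. By \eqref{eq:relation} we have $k(\alpha+\beta)\le k\alpha+l\beta=k(k^2\gamma-\rho)$. So \eqref{eq:b3} gives $c\ge\rho+1=\kappa_1$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:family}
Assume $\rho\ge0$. Any two bundles of rank $n$ and degree $e$ belong to a family $(V_b)_{b\in B}$, with $B$ a smooth connected quasi-projective variety and $B\to\Bun_{n,e}$ smooth. For every such family, the relative Quot scheme $f\colon Y\to B$, with fibers $Y_b=\Quot(V_b;k,d)$, has smooth and pure-dimensional total space, and the critical locus of $f$ has codimension at least $\kappa$ in $Y$.
\end{corollary}

\begin{proof}
Choose $N$ so that both bundles, twisted by $\cO(Np)$, are globally generated and have no $H^1$. Let $B$ parametrize the bundles $V$ with these two properties, together with a basis of $H^0(V(Np))$. It is open in a Quot scheme, and it is a principal bundle for a general linear group over an open substack of $\Bun_{n,e}$. This proves the first assertion.

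The map from $Y=B\times_{\Bun_{n,e}}\cQ$ to $\Bun_{k,d}\times\Coh_{l,e-d}$ is smooth of constant relative dimension. The critical locus of $f$ lies in the preimage of the locus of Proposition \ref{prop:obstructed}, which proves the second assertion.
\end{proof}

\section{General specialization at critical values}\label{sec:special}

This section is independent of the previous one. Kato and Matsumoto \cite{KM} showed that the Milnor fiber of a function is highly connected when its critical locus has large codimension. We prove an analogous statement for a projective morphism to a base of any dimension, without assuming flatness. The method is the Morse-theoretic proof of the Lefschetz theorem \cite{AF,Bott}, applied to one coordinate of the base at a time.

\subsection{The case of one function}

\begin{lemma}\label{lem:morse}
Let $X=\{r\le\varepsilon^2\}$ be a compact domain in a locally closed, pure-dimensional complex submanifold of a projective space, where $r$ is a smooth function with regular value $\varepsilon^2$. Let $u$ be holomorphic near $X$, and let $\kappa\ge1$. Suppose that
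\begin{enumerate}
\item $0$ is a regular value of $u$ and of $u|_{\partial X}$;
\item at each point of $\partial X$ where $u\ne0$, we have $d|u|^2+t\,dr\ne0$ for all $t\ge0$;
\item the critical locus $\Gamma$ of $u$ has codimension at least $\kappa$ in $X$.
\end{enumerate}
Then the inclusion $u^{-1}(0)\hookrightarrow X$ is $(\kappa-1)$-connected.
\end{lemma}

\begin{proof}
By (1) and (2), the set $\Gamma$ is disjoint from $u^{-1}(0)$ and from $\partial X$. It is therefore a compact analytic set, hence a projective variety. The function $h=\log|u|^2$ is pluriharmonic on $X\setminus u^{-1}(0)$, and its critical locus is $\Gamma$. We first perturb $h$ to a Morse function whose critical points have index at least $\kappa$. There is nothing to do if $\Gamma$ is empty.

Otherwise put $\delta=\dim X-\kappa\ge\dim\Gamma$. Choose homogeneous coordinates such that $z_0,\dots,z_\delta$ have no common zero on $\Gamma$. Near $\Gamma$, consider
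\[
\psi=\log\frac{|z_0|^2+\dots+|z_\delta|^2}{\sum_i|z_i|^2}.
\]
Its Levi form is the difference of the pullbacks of two Fubini--Study forms. It is negative definite on the kernel of the differential of $(z_0:\dots:z_\delta)$, and this kernel has dimension at least $\kappa$.

Take a cut-off function $\theta$ supported in a small neighborhood of $\Gamma$ and equal to $1$ on a smaller open neighborhood $O$. For small $\eta>0$, all critical points of $h+\eta\theta\psi$ lie in $O$, where its Levi form has at least $\kappa$ negative eigenvalues. A further $C^2$-small perturbation supported in $O$ gives a Morse function $h'$ with the same two properties.

Let $H$ be the Hessian of $h'$ at a critical point. There is a complex subspace $T$ of dimension $\kappa$ such that $H(v,v)+H(iv,iv)<0$ for all nonzero $v\in T$. If $H\ge0$ on a real subspace $P\subset T$, then $P\cap iP=0$, so $\dim_{\mathbb R}P\le\kappa$. Thus $H$ has index at least $\kappa$.

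Near the boundary we have $h'=h$. By (2), at every boundary point with $u\ne0$ there is a tangent vector on which both $dh'$ and $dr$ are negative. A partition of unity then gives a descending pseudo-gradient field for $h'$ that points into $X$ along the boundary. Its forward flow stays in $X$, so the usual Morse argument applies. For small $\tau>0$, the space $X$ is obtained up to homotopy from $\{|u|\le\tau\}$ by attaching cells of dimension at least $\kappa$. Finally, (1) and Ehresmann's theorem show that $\{|u|\le\tau\}$ is a fiber bundle over a disc, with fiber $u^{-1}(0)$.
\end{proof}

\subsection{The case of a projective morphism}

\begin{theorem}\label{thm:special}
Let $f\colon Y\to B$ be a projective morphism of smooth, pure-dimensional, quasi-projective varieties. Suppose that its critical locus $\Sigma$ has codimension at least $\kappa\ge1$ in $Y$. Let $b\in B$, and let $U$ be a sufficiently small closed ball around $b$. Then, for almost all $a$ sufficiently close to $b$, the inclusion $Y_a\hookrightarrow f^{-1}(U)$ is $(\kappa-1)$-connected.
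\end{theorem}

\begin{proof}
Choose algebraic local coordinates centered at $b$, and work over a neighborhood on which they form a chart. Write $f=(f_1,\dots,f_q)$ and $r=\sum|f_i|^2$, so that $f^{-1}(U)=\{r\le\varepsilon^2\}$. For $0\le j\le q$, put
\[
Z_j=\{f_1=\dots=f_j=0\}\setminus Y_b.
\]
In particular, $Z_q=\emptyset$. Apply Bertini's theorem to $(f_1:\dots:f_q)$. After a general unitary change of coordinates, $(f_1,\dots,f_j)$ is a submersion at every point of $Z_j$, for each $j$.

We claim that, for small $\varepsilon$, the following hold at each $y\in Z_j$ with $r(y)\le\varepsilon^2$:
\begin{enumerate}
\item[(a)] $dr\ne0$ on $T_yZ_j$;
\item[(b)] if $f_{j+1}(y)\ne0$, then $d|f_{j+1}|^2+t\,dr\ne0$ on $T_yZ_j$ for all $t\ge0$.
\end{enumerate}
Suppose not. Since $f$ is proper, the semialgebraic set where (a) fails, or the one where (b) fails, accumulates at a point of $Y_b$. The curve selection lemma \cite[Section 3]{Mil} gives a real analytic arc that starts on $Y_b$ and otherwise lies in that set. Along the arc, $r$ is positive and tends to $0$, so its derivative is positive near the starting point. In case (b) the same is true of $|f_{j+1}|^2$. Either way this is a contradiction.

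Fix such an $\varepsilon$. By (a), the map $(f_1,\dots,f_j,r)$ to $\C^j\times\mathbb R$ is a submersion on a neighborhood $O_j$ of the compact set $Z_j\cap\{r=\varepsilon^2\}$. For small $a\in\C^q$, put
\[
X_j=\{r\le\varepsilon^2,\ f_1=a_1,\dots,f_j=a_j\}.
\]
Then $Y_a=X_q\subset\dots\subset X_0=f^{-1}(U)$, and $X_j\cap\{r=\varepsilon^2\}\subset O_j$. Apply Sard's theorem to $Y$ and to the strata of a smooth stratification of $\Sigma$. For almost all small $a$, the point $(a_1,\dots,a_j)$ is a regular value of $(f_1,\dots,f_j)$ for every $j$, and $\Sigma\cap X_j$ has codimension at least $\kappa$ in $X_j$.

It suffices to verify the hypotheses of Lemma \ref{lem:morse} for $X_j$ and $u=f_{j+1}-a_{j+1}$, where $j<q$. Condition (1) holds by the choice of $a$ and because $\partial X_{j+1}\subset O_{j+1}$. Condition (3) holds because the critical points of $u$ lie in $\Sigma$.

Suppose that (2) fails for a sequence $a^\nu\to0$, at boundary points $y^\nu$ and with multipliers $t^\nu\ge0$. Passing to a subsequence, we have $y^\nu\to y\in Z_j\cap\{r=\varepsilon^2\}$.
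\begin{itemize}
\item If $f_{j+1}(y)=0$, then $y^\nu\in O_{j+1}$ for large $\nu$. There, $dr$ and the real and imaginary parts of $du$ are linearly independent on the tangent space of $X_j$. As $u(y^\nu)\ne0$, this rules out $d|u|^2+t^\nu dr=0$.
\item If $f_{j+1}(y)\ne0$, we use that the tangent spaces at $y^\nu$ converge to $T_yZ_j$. By (a), the $t^\nu$ are bounded, and passing to the limit contradicts (b).
\end{itemize}
Hence (2) holds for all small $a$, and each $X_{j+1}\hookrightarrow X_j$ is $(\kappa-1)$-connected.
\end{proof}

\begin{corollary}\label{cor:transfer}
In the setting of Theorem \ref{thm:special}, suppose that $B$ is connected, and let $h\colon Y\to T$ be continuous. If $h|_{Y_b}$ is $(\kappa-1)$-connected for one $b\in B$, then it is so for every $b\in B$.
\end{corollary}

\begin{proof}
The map $f$ is smooth over a dense Zariski open set $B^\circ$, which is connected. By Ehresmann's theorem, the property holds at all points of $B^\circ$ or at none. Given $b\in B$, choose $U$ and $a\in B^\circ$ as in Theorem \ref{thm:special}. The inclusions of $Y_b$ and of $Y_a$ in $f^{-1}(U)$ are both $(\kappa-1)$-connected. By Lemma \ref{lem:compose}, the property holds at $b$ if and only if it holds at $a$.
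\end{proof}

\section{Lefschetz theorems for Quot schemes}\label{sec:lefschetz}

We return to Quot schemes. Corollaries \ref{cor:family} and \ref{cor:transfer} reduce the Lefschetz theorem to the case of a single bundle, which we handle by induction on the rank $l$ of the quotient.

\subsection{Quotients of rank zero}

The induction starts from the fact that Quot schemes of torsion quotients approximate $\Bun_{k,d}$. This idea is due to Bifet, Ghione and Letizia \cite{BGL}. We include a proof of the form that we need.

\begin{proposition}\label{prop:torsion}
Fix $k\ge1$, $d\in\Z$ and $m\ge0$, and let $W=\cO(Np)^{\oplus k}$. For $N\gg0$, the map $\Quot(W;k,d)\to\Bun_{k,d}$ is $m$-connected.
\end{proposition}

\begin{proof}
Let $\cU\subset\Bun_{k,d}$ be the open substack of bundles $S$ such that
\begin{equation}\label{eq:bounded}
kd'-id\le m+k^2
\end{equation}
for every subbundle $S'\subset S$ of rank $0<i<k$ and degree $d'$. It is of finite type. Since $-\chi(S',S/S')\ge kd'-id$, Lemma \ref{lem:codim} shows that its complement has codimension greater than $m$. So $\cU\to\Bun_{k,d}$ is $m$-connected.

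The scheme $Q=\Quot(W;k,d)$ is smooth of dimension $kt$, where $t=kN-d$ is the length of $W/S$. Let $Q_\cU\subset Q$ be the preimage of $\cU$. By Lemma \ref{lem:compose}, it is enough to show that $Q_\cU\to\cU$ and $Q_\cU\to Q$ are $m$-connected.

For the first map, take $N$ so large that $H^1(S^\vee((N-m-1)p))=0$ for all $S\in\cU$. The spaces $\Hom(S,W)=H^0(S^\vee(Np))^{\oplus k}$ then form a vector bundle on $\cU$, and $Q_\cU$ is the open set of injective maps. If $(\varphi_1,\dots,\varphi_k)$ is not injective, some $\varphi_i$ is a section of the proper subbundle generically spanned by the preceding ones. Since $H^0(S^\vee(Np))$ surjects onto the sections over the divisor $(m+1)p$, this imposes at least $m+1$ linear conditions on $\varphi_i$. The non-injective maps thus have codimension greater than $m$, as required.

For the second map, we count the chains $S'\subset S\subset W$ in which $S'$ is a subbundle of $S$ violating \eqref{eq:bounded}. We use the following bound from \cite[Section 4]{PR}. The quotients of rank $s$ and degree $\delta$ of a bundle of rank $k$ form a scheme of dimension at most $s(k-s)+k(\delta-\delta_0)$, where $\delta_0$ is the least degree of a quotient of rank $s$. For $W$ we have $\delta_0=sN$. So $S'$ moves in a family of dimension at most $i(k-i)+k(iN-d')$.

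Once $S'$ is fixed, $S/S'$ is a point of a Quot scheme of $W/S'$, with tangent space $\Hom(S/S',W/S)$ of dimension $(k-i)t$. The sum of the two dimensions is
\[
kt-(kd'-id)+i(k-i)<kt-m.
\]
Hence $Q\setminus Q_\cU$ has codimension greater than $m$.
\end{proof}

\subsection{Quotients of positive rank}

\begin{theorem}\label{thm:lefschetz}
Let $V$ be a vector bundle of rank $n$, let $0<k<n$, and assume $\rho\ge0$. Then $\Quot(V;k,d)\to\Bun_{k,d}$ is $(\kappa-1)$-connected, with $\kappa$ as in \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
Note that $\kappa\ge1$. We argue by induction on $l=n-k$. For $N\gg0$, choose a line bundle $L$ of degree $e-(n-1)N$, and put
\[
W=\cO(Np)^{\oplus(n-1)},\qquad V_0=W\oplus L.
\]
Let $S\subset V_0$ have rank $k$ and degree $d$. If the projection $S\to L$ were nonzero, its image would have degree at most $\deg L$, and its kernel would have degree at most $(k-1)N$. This would give $d\le e-lN$, which is false for large $N$. So every such $S$ lies in $W$, and the closed embedding
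\[
\Quot(W;k,d)\hookrightarrow\Quot(V_0;k,d)
\]
is a homeomorphism. It is compatible with the maps to $\Bun_{k,d}$.

The map $\Quot(W;k,d)\to\Bun_{k,d}$ is $(\kappa-1)$-connected for $N\gg0$. For $l=1$, this is Proposition \ref{prop:torsion}. For $l>1$, it follows from the induction hypothesis: the expected dimension of $\Quot(W;k,d)$ tends to infinity with $N$, and so do both of its invariants \eqref{eq:kappa}.

The theorem thus holds for $V_0$. By Corollary \ref{cor:family}, the bundles $V_0$ and $V$ belong to a family to which Corollary \ref{cor:transfer} applies. Taking $h$ to be the classifying map of the universal subsheaf, we obtain the theorem for $V$.
\end{proof}

\begin{remark}
For $i<\kappa-1$, the group $H^i(\Quot(V;k,d),\Z)$ is therefore free, and its rank is the coefficient of $t^i$ in \eqref{eq:AB}. The surjectivity on $\pi_0$ recovers Hirschowitz's existence theorem.
\end{remark}

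\subsection{Connectedness and the fundamental group}

When $k>l$, quotients with torsion make $\kappa$ smaller. In degrees $0$ and $1$ this loss can be avoided by passing to the dual bundle. The last step below follows the proof of Nori's lemma \cite[Lemma 1.5]{Nori}.

\begin{theorem}\label{thm:connected}
Let $V$ be a vector bundle of rank $n$, and let $0<k<n$.
\begin{enumerate}
\item If $\rho\ge1$, then $\Quot(V;k,d)$ is non-empty and connected.
\item If $\rho\ge2$ and $(g,k_-)\ne(2,2)$, then $\det\colon\Quot(V;k,d)\to\Pic^dC$ induces an isomorphism of fundamental groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $k\le l$. Then $\kappa_1=\rho+1$, and either $\kappa_2=\infty$, or $k\ge2$ and $\kappa_2\ge1+(k-1)(g-1)$. So $\kappa\ge2$ in case (1), and $\kappa\ge3$ in case (2). Both claims follow from Theorem \ref{thm:lefschetz}.

Now let $k>l$. Take $f\colon Y\to B$ as in Corollary \ref{cor:family}, with $V=V_b$. Let $f'\colon Y'\to B$ be the relative Quot scheme with fibers $\Quot(V_a^\vee;l,d-e)$. These fibers also have expected dimension $\rho$, and the first case applies to them. In particular, $f'$ is surjective, and its critical locus has codimension at least $2$.

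The assignment $S\mapsto(V_a/S)^\vee$ identifies the open subsets $Y^\circ\subset Y$ and $Y'^\circ\subset Y'$ where the quotient is locally free. By Lemma \ref{lem:codim}, their complements have codimension at least $l\ge1$ and at least $k\ge2$, respectively. So for general $a$, the fibers $Y_a$ and $Y'_a$ are smooth and have a dense open subset in common. On it, the two determinant maps differ by a translation. It follows that (1) holds for $Y_a$. So does (2), since birational smooth projective varieties have the same fundamental group.

Let $U$ be a small open ball around $b$, so that $Y_b\hookrightarrow f^{-1}(U)$ is a homotopy equivalence, and take a general $a$ close to $b$. By Theorem \ref{thm:special}, the inclusion $Y_a\hookrightarrow f^{-1}(U)$ is surjective on $\pi_0$. This proves (1). For (2), it suffices to show that this inclusion is surjective on $\pi_1$.

Let $\Delta\subsetneq B$ be the set of critical values of $f$. The group $\pi_1(f^{-1}(U\setminus\Delta))$ surjects onto $\pi_1(f^{-1}(U))$, and $f$ is a fiber bundle over $U\setminus\Delta$. Hence the image of $\pi_1(Y_a)$ is normal in $\pi_1(f^{-1}(U))$, and the quotient group $G$ is a quotient of $\pi_1(U\setminus\Delta)$. The latter is normally generated by small loops around general points of the divisorial components $D$ of $\Delta$.

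For each such $D$, some component of the divisor $f'^{-1}(D)$ dominates $D$. By the codimension bounds above, its general point lies in $Y'^\circ$ and is not critical for $f'$. Therefore $f$ is smooth at some point over a general point of $D$, and has a local section there. This section lifts a small loop around $D$ to a loop that is contractible in $f^{-1}(U)$. We conclude that $G$ is trivial.
\end{proof}

\subsection{Flags of subsheaves}

Fix ranks $0<k_1<\dots<k_s<n$ and degrees $d_1,\dots,d_s$. Let $\Fl(V)$ be the projective scheme of chains of subsheaves
\[
S_1\subset\dots\subset S_s\subset S_{s+1}=V,\qquad \rk S_i=k_i,\quad\deg S_i=d_i.
\]
Let $\rho^{(i)}$ and $\kappa^{(i)}$ be the invariants $\rho$ and $\kappa$ of the step $S_i\subset S_{i+1}$.

\begin{theorem}\label{thm:flags}
Let $V$ be any vector bundle. If $\rho^{(i)}\ge0$ for all $i$, then the map
\[
\Fl(V)\longrightarrow\prod_{i=1}^s\Bun_{k_i,d_i}
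\]
is $(\min_i\kappa^{(i)}-1)$-connected. If $\rho^{(i)}\ge1$ for all $i$, then $\Fl(V)$ is non-empty and connected.
\end{theorem}

\begin{proof}
Forgetting $S_1$ defines a proper map $\Fl(V)\to\Fl'(V)$ to the scheme of shorter flags, with fibers $\Quot(S_2;k_1,d_1)$. Theorem \ref{thm:lefschetz} applies to every fiber. By Lemma \ref{lem:fiberwise}, the map $\Fl(V)\to\Bun_{k_1,d_1}\times\Fl'(V)$ is $(\kappa^{(1)}-1)$-connected. If $\rho^{(1)}\ge1$, every fiber is non-empty and connected by Theorem \ref{thm:connected}. Both claims follow by induction on $s$.
\end{proof}

\section{Some examples}\label{sec:examples}

We close with one example of a reducible Quot scheme and two examples that bound the possible range of a Lefschetz theorem.

\subsection{A reducible Quot scheme}\label{ex:reducible}

Let $C$ be a general curve of even genus $g\ge4$. Take $V=\cO^{\oplus2}$, $k=1$ and $d=-(g/2+1)$, so that $\rho=3$. A point of the Quot scheme is a line bundle of degree $g/2+1$ with a nonzero pair of sections, up to scaling.

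The linearly dependent pairs form a component $\PP^1\times\Sym^{g/2+1}C$ of dimension $g/2+2>\rho$. Each of the finitely many pencils of degree $g/2+1$ gives a further component $\PP^3$, which meets the first one along a smooth quadric. The first component has second Betti number $\binom{2g}{2}+2$, whereas Theorem \ref{thm:lefschetz} gives $\binom{2g}{2}+1$ for the union. The difference is explained by the two rulings of each quadric, which become homologous in $\PP^3$.

\subsection{General bundles}\label{ex:general}

Let $k\ge2$ and $\rho\ge0$. For general $V$, the scheme $Q=\Quot(V;k,d)$ is smooth and projective of dimension $\rho$. If $Q\to\Bun_{k,d}$ were $(\rho+1)$-connected, Poincar\'e duality would give
\[
b_{\rho+1}(\Bun_{k,d})\le b_{\rho+1}(Q)=b_{\rho-1}(Q)=b_{\rho-1}(\Bun_{k,d}).
\]
This is impossible, because every coefficient of $(1-t^2)P_k(t)$ is positive by \eqref{eq:AB}. So Theorem \ref{thm:lefschetz} is optimal whenever $\kappa=\rho+1$.

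For instance, the subbundles of maximal degree of a general bundle have $0\le\rho<n$. The theorem is optimal for them if $2\le k\le n/2$ and $(k-1)(g-1)\ge n-1$.

\subsection{The trivial bundle}\label{ex:trivial}

Let $V=\cO^{\oplus n}$, $k\ge2$ and $d=-\delta$, so that $\rho=n\delta-kl\gamma$. Let $\xi$ be the K-theory class on $\Bun_{k,d}$ given by $H^1(S(-p))-H^0(S(-p))$. Every $S\subset V$ has $H^0(S(-p))=0$. So $\xi$ pulls back to a vector bundle of rank $\delta+kg$ on the Quot scheme, and the pullback of $c_{\delta+kg+1}(\xi)$ vanishes.

This class is nonzero on $\Bun_{k,d}$. To see this, take $S=L\oplus S'$ with $L$ a line bundle such that $\chi(L(-p))>0$, and let $\C^*$ act by scaling $L$. On $B\C^*$, the total Chern class of $\xi$ is $(1+x)^{-\chi(L(-p))}$, where $x$ generates $H^2(B\C^*,\Z)$. None of its coefficients is zero.

Thus $\Quot(V;k,d)\to\Bun_{k,d}$ is not $2(\delta+kg+1)$-connected. For fixed $g$, $k$ and $n$, this number is $2\rho/n+O(1)$, while $\kappa=\rho/k_++O(1)$. The full range $\rho$, which holds for line subsheaves, therefore fails in higher rank when $\rho$ is large. For $n=2k$, the leading term of our range is the best possible.

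\end{document}
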